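\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{\boldmath Running Mass, Coupling Constant and Pressure of Thermal $\phi^4$ Theory to All Loop Orders without the Self-Energy Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The temperature-dependent mass, coupling constant and pressure of four-dimensional $\phi^4$ theory are determined to every loop order, with proven bounds on the difference from the exact theory. A single Callan--Symanzik equation is applied to the thermal and the non-thermal propagator and integrated from infinite mass. With a lattice cutoff, the error of the resummed $n$-loop result is of order $g^{(n+3)/2}$ in units of the temperature, up to logarithms. The bound is uniform in the ratio of mass to temperature, and the cutoff may exceed both scales by a factor $\exp(c\,g^{-1/6})$. We also prove that the self-energy approximation, which equates the thermal and non-thermal self-energies, has no exact solution at any coupling. At high temperature the effective coupling grows logarithmically, and the pressure takes a quasiparticle form with no adjustable constant.}

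\begin{document}
\maketitle

\section{Introduction}

The temperature dependence of the mass and the coupling constant decides how a hot medium departs from an ideal gas. It is also the input of quasiparticle equations of state \cite{Kapusta,Bannur}. Methods for calculating it are usually tested first on the interaction $g\phi^4/4!$.

In 1955, Matsubara \cite{Matsubara} introduced the imaginary time formalism (ITF). In 1970, Callan and Symanzik \cite{CS} described how vertex functions respond to a change of the mass. A few years later it was recognized that a scalar field acquires a thermal mass, which has to be resummed at high temperature \cite{DJ}. The resummed effective coupling and self-energy were studied in \cite{Fendley,Parwani}. In our normalization, the squared screening mass has been calculated to order $g^{5/2}$ \cite{Andersen98} and the pressure to order $g^4\ln g$ \cite{Gynther,Andersen09}. Variational reorganizations of these series are developed in \cite{KPP,FK}.

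These calculations do not bound the terms they omit. The mathematical treatments in \cite{KMR,DHP} likewise concern formal power series, while the nonperturbative analyses in \cite{GK,BBS} concern zero temperature. The question is a live one: since 2024, Lowdon, Philipsen and Ali have argued, with support from simulations of lattice $\phi^4$ theory, that the standard thermal expansion is inconsistent \cite{LP,ALP}.

Arjun, Vinodkumar, Bannur and Mustafa \cite{SEA}, continuing \cite{Arjun22}, proposed to obtain the running mass, coupling and free energy by applying one renormalization group equation to both the ITF and the non-thermal (QFT) vertex function. They work at two loops, and close their equations with the self-energy approximation (SEA),
\begin{equation}\label{sea}
\Gamma^{(2)}_{\rm ITF}(0)=\Gamma^{(2)}_{\rm QFT}(0).
\end{equation}
In this work we keep the idea of a single equation for both theories. We remove the assumption \eqref{sea}, go to arbitrary loop order, and bound the error against the exact functional integral.

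To define that integral we use a lattice of unit spacing and the action
\begin{equation}
S=\sum_x\Big[\frac12\sum_\mu(\phi_{x+\hat\mu}-\phi_x)^2+\frac{\nu}{2}\phi_x^2+\frac{g}{4!}\phi_x^4\Big],\qquad g>0 .
\end{equation}
The ITF lattice is $\mathbb Z_N\times\mathbb Z^3$, with $T=1/N$ and $N\ge4$ even. The QFT lattice is $\mathbb Z^4$. They carry the subscripts $T$ and $0$, and share the same $\nu$ and $g$. Infinite volume is the limit of boxes with $\phi=0$ outside. Let $G(x)=\langle\phi_0\phi_x\rangle$ and $\chi=\sum_xG(x)$, let $u_4$ be the connected four-point function, and let $f$ be the free energy per site. The exact thermal mass, vacuum mass, coupling and pressure are
\begin{equation}
M^2=\frac1{\chi_T},\qquad m^2=\frac1{\chi_0},\qquad
g_T=-\frac1{\chi_T^4}\sum_{x,y,z}u_{4,T}(0,x,y,z),\qquad P=f_0-f_T .
\end{equation}
Field renormalization is independent of $T$, so \eqref{sea} means $M=m$.

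The resummed series is defined as follows. Put $\nu=s+\sum_{k\ge1}g^k\Sigma^{(k)}(s,T)$, expand formally in $g$ about the propagator $C_s=(-\nabla^2+s)^{-1}$, and fix the $\Sigma^{(k)}$ by requiring $\chi=1/s$ at every order. Denote by $\nu_n$, $G^{[n]}$ and $I_n$ the series of $\nu$, $G$ and $G(0)$ through $g^n$. Denote by $\Gamma_n$ the series of $g_T$ through $g^{n+1}$. Each is a finite sum of Feynman diagrams depending on $(s,T)$. The equation that replaces \eqref{sea} is
\begin{equation}\label{gap}
\nu_n\big(M_n^2(\sigma),T\big)=\nu_n(\sigma,0),
\end{equation}
where the largest root is taken. We write $M_n^2=M_n^2(m^2)$ and
\begin{equation}\label{Pn}
P_n=\frac12\int_{m^2}^\infty\Delta_n(\sigma)\,\partial_\sigma\nu_n(\sigma,0)\,d\sigma,\qquad
\Delta_n(\sigma)=I_n\big(M_n^2(\sigma),T\big)-I_n(\sigma,0).
\end{equation}
We prove two statements, of which the second is the main one.

\medskip\noindent\textbf{Result 1.} \emph{For every $g>0$, every $\nu$ with $m>0$, and every $T$ as above, $M(T)>M(T/2)>m$. Hence \eqref{sea} has no exact solution.}

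\medskip\noindent\textbf{Result 2.} \emph{For each $n\ge1$ there are constants $\varepsilon_n,A_n>0$ with the following property. Suppose that}
\begin{equation}\label{range}
0<m\le1,\qquad T\le g\le1,\qquad gL^6\le\varepsilon_n,\qquad L=\ln\frac1{g\,m\,T}.
\end{equation}
\emph{Then \eqref{gap} has a root for every $\sigma\ge m^2$ and, with $e_n=g^{(n+3)/2}L^{n+5}$,}
\begin{equation}\label{main}
|M^2-M_n^2|\le A_ne_nT^2,\qquad |g_T-\Gamma_n(M_n^2,T)|\le A_ne_n,\qquad |P-P_n|\le A_nL^3e_nT^4 .
\end{equation}

At fixed $N$ and $m$, the asymptotic nature of lattice perturbation theory is standard. The content of \eqref{main} is its uniformity. The self-energy diagrams are of the order of the cutoff squared, whereas the error is measured in units of $T^2$, which may be smaller than every power of $g$. The ratio $m/T$ may be equally small, so the regime of half-integer powers of $g$ is included. We know of no earlier bound of this kind for the four-dimensional thermal theory.

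The proof rests on the skeleton inequalities of Brydges, Fr\"ohlich and Sokal \cite{BFS83} and of Bovier and Felder \cite{BF}. Those authors combined them with a continuity argument to control the superrenormalizable theories in two and three dimensions. Differential inequalities involving $G*G$ are used above the critical dimension in \cite{DMPS}, and the thermal mass serves as a perturbative flow parameter in \cite{EOS}. For Ising spins, the comparison behind Result~1 is due to Liu, Panis and Slade \cite{LPS}, and a strict version for finite graphs is due to Watanabe \cite{Watanabe}. We give a short direct proof for $\phi^4$ that remains strict in infinite volume.

Section~\ref{reg} sets up the flow equation and bounds its diagrams. Section~\ref{secsea} treats the SEA, and section~\ref{run} proves Result~2. Explicit formulas are discussed in section~\ref{res}. Estimates that involve only free propagators are collected in the appendices. We write $X\lesssim Y$ when $X\le cY$ with $c$ depending only on the loop order.

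\section{Regularization}\label{reg}

\subsection{Correlation inequalities}

The lattice regularization gives access to three published results. They hold on every finite ferromagnetic lattice; see also \cite{FFS}.

(i) The Griffiths and Lebowitz inequalities. Moments of $\phi$ are nonnegative and increase when sites or bonds are added. Moreover $u_4\le0$, and the covariance of $\phi_x\phi_{x'}$ and $\phi_y^2$ is nonnegative.

(ii) The Simon--Lieb inequality \cite{SL,BFS82}. If $G^\Omega$ is the propagator with $\phi=0$ outside a set $\Omega\ni w$, then
\begin{equation}\label{simon}
0\le G(w,x)-G^\Omega(w,x)\le\sum_{u\in\Omega,\ v\notin\Omega,\ |u-v|=1}G^\Omega(w,u)\,G(v,x).
\end{equation}

(iii) The skeleton inequalities \cite{BFS83,BF}. Let $V_k$ be the sum of the connected four-point diagrams with $k$ vertices and no self-energy insertion, with their symmetry factors and with the exact $G$ on every line. The partial sums of $\sum_k(-g)^kV_k$ are alternately upper and lower bounds on $u_4$. Hence, pointwise and for all $n\ge0$,
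\begin{equation}\label{skel}
\Big|u_4-\sum_{k=1}^n(-g)^kV_k\Big|\le g^{n+1}V_{n+1}.
\end{equation}

\subsection{Flow equation for the two point function}

The following applies to both lattices. Differentiation with respect to $\nu$ gives the Callan--Symanzik equation
\begin{equation}\label{cs}
-\partial_\nu G=G*G-U,\qquad U(x)=-\frac12\sum_yu_4(0,x,y,y).
\end{equation}
By (i), the right side lies between $0$ and $G*G$. Let $|x|$ be the graph distance. In finite volume, $X=\max_x\sum_ye^{\kappa|x-y|}G(x,y)$ therefore obeys $0\le-\partial_\nu X\le X^2$. Taking the monotone limit, we find that for each $\kappa\ge0$
\begin{equation}\label{lip}
1/\|e^{\kappa|x|}G\|_1\ \text{ is nondecreasing and 1-Lipschitz in }\nu .
\end{equation}
Where $\chi<\infty$, the integrated form of \eqref{cs} passes to infinite volume by dominated convergence. Derivatives of exact quantities are understood almost everywhere.

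Put $s=1/\chi$, $B=\sum_xG(x)^2$ and $U_k(x)=\frac12\sum_yV_k(0,x,y,y)$. Then $U_1=\frac12B\,G*G$, and by \eqref{skel} the function $W=gU_1-U$ satisfies
\begin{equation}\label{W}
\Big|W-\sum_{k=2}^n(-g)^kU_k\Big|\le g^{n+1}U_{n+1}\qquad(n\ge1).
\end{equation}
Summing \eqref{cs} over $x$ gives
\begin{equation}\label{z}
z\equiv\frac{ds}{d\nu}=1-\frac g2B+w,\qquad w=s^2\sum_xW(x).
\end{equation}
As long as $z\ge\frac12$, we may use $s$ as the flow parameter:
\begin{equation}\label{flow}
-\partial_sG=G*G+E,\qquad E=\frac{W-w\,G*G}{z}.
\end{equation}
The function $E$ starts at order $g^2$, is even in $x$, and has zero sum. The last two properties are what remove the quadratic divergence.

\subsection{Bounds on the diagrams}

For $s\ge e^{-2L}$ define
\begin{equation}
\cosh\kappa_s=1+\frac{s}{200},\qquad\rho_s(x)=e^{\kappa_s|x|},\qquad b(s)=\frac{L+T/\sqrt s}{(1+s)^2},
\end{equation}
with $T=0$ in $b$ on the QFT lattice, and
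\begin{equation}
\|F\|_{(s)}=s\,\|\rho_sF\|_1+b(s)^{-1/2}\|\rho_sF\|_2 .
\end{equation}
This norm increases with $s$, and $\|F*F'\|_{(s)}\le\|F\|_{(s)}\|\rho_sF'\|_1$. Since $(1+s)^2b(s)$ is nonincreasing,
\begin{equation}\label{int}
\int_r^\infty b(s)^k\,\frac{ds}{s}\lesssim L\,b(r)^k\qquad(k\ge1).
\end{equation}
Appendix~\ref{appA} shows that $\|C_s\|_{(s)}\lesssim1$.

Consider a diagram of $V_k$ with an arbitrary function $F_e$ on each line. It has $2k-2$ internal lines. Because it has no self-energy insertion, at least four lines leave any set of $j\ge1$ vertices, so the set spans at most $2j-2$ lines. By the theorem of Nash-Williams \cite{NW}, a multigraph with this property is a union of two edge-disjoint forests. By the line count, both are spanning trees.

Fix one vertex and apply the Cauchy--Schwarz inequality to the two trees. The sum over the other vertices is at most $\prod\|F_e\|_2$, taken over internal lines. A weight $\rho_s$ between any two vertices is bounded by the product of the weights of the lines. In $U_k$, the sum over $y$ is bounded by the $\ell^2$ norms of the two legs that meet there. Each term of $U_k$ is thus of the form $F*Z*F'$, where $\|\rho_sZ\|_1$ is bounded by $2k$ factors $\|\rho_sF_e\|_2$. Writing $\bar V_k$ for the amputated zero-momentum value of $V_k$, we obtain
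\begin{equation}\label{diag}
|\bar V_k|\lesssim b^{k-1}\prod_e\|F_e\|_{(s)},\qquad
s\|U_k\|_{(s)}+\frac{|U_k(0)|}{b}\lesssim b^{k}\prod_e\|F_e\|_{(s)} .
\end{equation}

\section{Self-energy Approximation}\label{secsea}

We compare the temperatures $T$ and $T/2$ in a finite spatial box. Cut the time circle of length $2N$ into two halves, with fields $\phi_1$ and $\phi_2$. Let $\phi_3$ and $\phi_4$ be two independent systems of length $N$. Following Ellis and Monroe \cite{EM}, make the orthogonal change of variables
\begin{equation}
\begin{aligned}
2\xi_1&=\phi_1+\phi_2+\phi_3+\phi_4,& 2\xi_2&=\phi_1+\phi_2-\phi_3-\phi_4,\\
2\xi_3&=\phi_1-\phi_2+\phi_3-\phi_4,& 2\xi_4&=-\phi_1+\phi_2+\phi_3-\phi_4 .
\end{aligned}
\end{equation}
The weight at each site becomes $\exp(\frac g4\xi_1\xi_2\xi_3\xi_4)$ times a function that is even in each $\xi_i$. An ordinary bond contributes $\exp\sum_i\xi_i\xi_i'$. A bond across the cut exchanges $\phi_1'$ and $\phi_2'$, which only exchanges $\xi_3'$ and $\xi_4'$. When these exponentials are expanded, every term has a nonnegative integral. Therefore
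\begin{equation}\label{double}
\chi_{T/2}-\chi_T=2\sum_x\langle\xi_1(0)\xi_2(x)\rangle\ge2\langle\xi_1(0)\xi_2(0)\rangle\ge0 .
\end{equation}

Next take $\Omega=\{|x_0-w_0|<N/2\}$ in \eqref{simon}. This slab is a subsystem of both lattices, so $G^\Omega\le G_0$. Sum over $x$ and maximize over $w$ in finite volume. With
\begin{equation}
\eta=\sum_{|u|\ge N/4}G_0(u),
\end{equation}
we get $\chi_T\le\chi_0/(1-\eta)$ whenever $\eta<1$. Since $\eta\to0$ as $N\to\infty$, iteration of \eqref{double} gives $\chi_T\le\chi_{T/2}\le\chi_0$.

To see that \eqref{double} stays strict in infinite volume, let $X$ be the sum of the $6N$ spatial bond terms attached to the time circle through the origin. Let $\langle\cdot\rangle'$ be the expectation without them. Positivity of the expansion and Jensen's inequality give
\begin{equation}
\langle\xi_1(0)\xi_2(0)\rangle=\langle\xi_1(0)\xi_2(0)e^X\rangle'\,\langle e^{-X}\rangle
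\ge\langle\xi_1(0)\xi_2(0)\rangle'\,e^{-24N\chi_0}.
\end{equation}
The primed expectation belongs to an isolated circle and does not depend on the box. It is positive, because it contains the term with one vertex at the origin and one line that leaves as $\xi_3$, crosses the cut, and returns as $\xi_4$. This proves Result~1.

Applying \eqref{simon} to both lattices and using $\chi_T\le\chi_0$, we also obtain
\begin{equation}\label{decouple}
0\le\chi_0-\chi_T\le\eta\chi_0,\qquad|G_T(0)-G_0(0)|\le\eta\chi_0 .
\end{equation}
So \eqref{sea} becomes accurate for a heavy field. Below it serves as the boundary condition of the flow.

\section{Running Mass and Coupling Constant}\label{run}

\subsection{Solution of the flow equation}\label{solve}

The expansion parameter will be
\begin{equation}
\delta(s)=gL\,b(s).
\end{equation}
In this subsection we work on either lattice, on the half-line of $\nu$ where $s\ge e^{-2L}$ and $\delta(s)\le\delta_*$. Here $\delta_*$ is a small absolute constant. Put $D=G-C_s$, which is even and has zero sum.

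First let $\nu$ be large. The equation of motion reads $(-\nabla^2+\nu)G(x)=\mathbf 1_{x=0}-\frac g6\langle\phi_x^3\phi_0\rangle$, and (i) gives $0\le\langle\phi_x^3\phi_0\rangle\le3G(0)G(x)$. Hence
\begin{equation}
0\le C_\nu-G\le\frac{g}{2\nu}\,C_\nu*C_\nu,\qquad0\le s-\nu\le\frac g\nu .
\end{equation}
By \eqref{l1}, $\|\rho_sD\|_1\lesssim g/s^3$. In particular, for an absolute constant $c_0\ge1$,
\begin{equation}\label{boot}
\|D\|_{(s)}\le c_0\,g\,b(s).
\end{equation}

Suppose that \eqref{boot} holds for all $\nu>\nu_*$. Then $\|G\|_{(s)}\lesssim1$, and \eqref{W}, \eqref{z} and \eqref{diag} give $|z-1|\lesssim gb$ and $s\|E\|_{(s)}\lesssim(gb)^2$. For small $\delta_*$ we have $z\ge\frac12$, and \eqref{flow} becomes $-\partial_sD=2C_s*D+D*D+E$. Its integrating factor is $\Pi_{r,s}=(\mathbf 1_{x=0}+(s-r)C_r)^{*2}$, whose Fourier transform is $(\hat p^2+s)^2/(\hat p^2+r)^2$. The boundary term at infinity vanishes, since $\|D\|_1=O(s^{-3})$. Thus
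\begin{equation}\label{duhamel}
D_r=\int_r^\infty\Pi_{r,s}*(D_s*D_s+E_s)\,ds .
\end{equation}
Although $\|\Pi_{r,s}\|_1=s^2/r^2$, appendix~\ref{appA} shows that
\begin{equation}\label{kernel}
\|\Pi_{r,s}*F\|_{(r)}\lesssim\|F\|_{(s)}\qquad\text{if $F$ is even and }\textstyle\sum_xF(x)=0 .
\end{equation}
Together with \eqref{int}, this gives
\begin{equation}\label{base}
\|D_r\|_{(r)}\lesssim c_0^2\,L\,\big(gb(r)\big)^2=c_0^2\,\delta(r)^2/L .
\end{equation}
For small $\delta_*$, this is \eqref{boot} with $c_0/2$ in place of $c_0$. By Fatou's lemma the improved bound holds at $\nu_*$. By \eqref{lip} and \eqref{cs}, $G$ is then continuous near $\nu_*$ in the norm belonging to $\nu_*$. Since the norm decreases when $\nu$ is lowered, \eqref{boot} persists slightly below $\nu_*$. Hence \eqref{base} holds on the whole half-line. The bound $z\ge\frac12$ also shows that every $m$ allowed by \eqref{range} occurs for some $\nu$.

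We now go to all orders. Let $X$ be a number or a lattice function, with formal series $\sum_kg^kX^{(k)}$ at fixed $s$. We say that $X$ has an \emph{expansion of order $n$ and size $a$} if
\begin{equation}
\|g^kX^{(k)}\|_{(s)}\lesssim a\,\delta^k\quad(k\le n),\qquad
\Big\|X-\sum_{k\le n}g^kX^{(k)}\Big\|_{(s)}\lesssim a\,\delta^{n+1},
\end{equation}
with absolute values for numbers. Under a bounded multilinear map, sizes multiply.

The formal series obey \eqref{z} and \eqref{flow} order by order. They also obey \eqref{duhamel}, because a diagram of $G^{(k)}$ has $2k+1$ lines, so that $\|G^{(k)}\|_1=O(s^{-2k-1})$. The series of $D$ therefore starts at $g^2$. We claim that $D$ has an expansion of size $1/L$ and of every order. For order 1 this is \eqref{base}. Assume it for order $n$.
\begin{enumerate}
\item $G$, $s\,G*G$, $z$ and $1/z$ have expansions of order $n$ and size 1.
\item By \eqref{diag}, each term $sg^kU_k$ with $k\ge2$ carries a factor $(gb)^k\le\delta^k/L^2$. Use \eqref{W} at order $n+1$ and insert the expansion of $G$ on every line. Then $sW$ and $w$ have expansions of order $n+1$ and size $L^{-2}$, starting at $g^2$.
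\item The same follows for $sE$ and for $s\,D*D$, since $W$ and $D$ start at $g^2$. Their coefficients and remainders are even and have zero sum.
\item Equations \eqref{duhamel}, \eqref{kernel} and \eqref{int} now give an expansion of $D$ of order $n+1$ and size $1/L$.
\end{enumerate}
This closes the induction. The bounds on the coefficients use only the formal recursion, so they hold for all $s\ge e^{-2L}$.

Insert the expansion of $G$ in \eqref{z}, in \eqref{flow} at $x=0$, and in \eqref{skel} summed over three points. With \eqref{diag} we find
\begin{gather}
\|G-G^{[n]}\|_{(s)}\lesssim\delta^{n+1},\qquad|g_T-\Gamma_n|\lesssim g\,\delta^{n+1},\label{rem1}\\
|\partial_s\nu-\partial_s\nu_n|\lesssim\delta^{n+1},\qquad|\partial_sG(0)-\partial_sI_n|\lesssim b\,\delta^{n+1},\label{rem2}\\
|\partial_s\nu_n-1|\lesssim\delta,\qquad|\partial_sI_n|\lesssim b,\qquad|\partial_s\Gamma_n|\lesssim g/s .\label{slopes}
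\end{gather}
The last bound uses that $s\,\partial_sG$ has an expansion of size 1, by \eqref{flow}.

\subsection{Matching of the thermal and non-thermal flows}

Assume \eqref{range}, keep $L$ fixed, and let $\nu$ run upwards from its given value. Write $\sigma=1/\chi_0\ge m^2$ and $\tau=1/\chi_T$. Result~1 gives $\tau\ge\sigma$. Section~\ref{solve} always applies to the vacuum, because $\delta_0\le gL^2$. By appendix~\ref{appB}, there is an absolute constant $c_1\in(0,1)$ such that the tadpole $I(s,T)=C_s(0)$ obeys
\begin{equation}\label{tadlow}
I(s,T)-I(s,0)\ge4c_1T^2\qquad(s\le T^2).
\end{equation}
For $s\ge\frac12c_1gT^2$ we have $s\ge e^{-2L}$ and $\delta_T(s)\lesssim\sqrt g\,L$, which is small. For the moment we therefore assume
\begin{equation}\label{floor}
\tau\ge c_1gT^2 .
\end{equation}

The two flows are matched at $R=(KLT)^2$, where $K$ depends only on $n$. We choose $\varepsilon_n$ after $K$, so that $2R\le1$.

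For $\sigma\ge R$, the bound $\|G_0\|_{(\sigma)}\lesssim1$ gives $\eta\lesssim\sigma^{-1}e^{-\kappa_\sigma N/4}$, which controls the exact quantities through \eqref{decouple}. The diagrams decouple in the same way. In a connected zero-momentum diagram with $\ell$ lines, write each thermal propagator as a sum over images and unwrap a spanning tree. The terms without winding give the vacuum diagram. Every other term has total line length at least $N$. By \eqref{l1}, the two diagrams differ by at most $(17/\sigma)^\ell e^{-\kappa_\sigma N}$. Put $\omega(\sigma)=(1+\sigma^{-q})e^{-\kappa_\sigma N/4}$, with $q$ large depending on $n$. Using \eqref{slopes}, we get for $\sigma\ge R$
\begin{equation}\label{heavy}
\begin{aligned}
|\tau-\sigma|+|\nu_n(\tau,T)-\nu_n(\sigma,0)|&\lesssim\omega(\sigma),\\
|G_T(0)-G_0(0)|+|I_n(\tau,T)-I_n(\sigma,0)|&\lesssim L\,\omega(\sigma).
\end{aligned}
\end{equation}
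Since $\kappa_RN\ge KL/11$ and $g,T\ge e^{-L}$, we can fix $K$ so that $\omega(R)\le e_nT^4$. Changing the variable to $\kappa_\sigma$ also gives $\int_R^\infty\omega\,d\sigma\lesssim\omega(R)$.

For $\sigma\le R$, integrate the first bound in \eqref{rem2} on both lattices up to the value of $\nu$ at which $\sigma=R$. The exact change of $\nu$ is common to the two flows and cancels. What remains is
\begin{equation}\label{match}
|\nu_n(\tau,T)-\nu_n(\sigma,0)|\lesssim\omega(R)+\int_\tau^{2R}\delta_T^{n+1}ds+\int_\sigma^R\delta_0^{n+1}ds\lesssim e_nT^2 .
\end{equation}
Here we bounded $n-1$ factors of $\delta$ by $\sqrt g\,L$, and used
\begin{equation}
\int_\tau^{2R}\delta_T^2\,ds+\int_\sigma^R\delta_0^2\,ds\lesssim g^2L^2\Big(L^2R+T^2\ln\frac{2R}{\tau}\Big)\lesssim g^2L^6T^2 .
\end{equation}

We can now remove the assumption \eqref{floor}. If it failed, then by continuity $\tau=c_1gT^2$ at some larger $\nu$. At that point we may use \eqref{match} with $\nu_1=s-\frac g2I$. Together with \eqref{tadlow} and $|\partial_sI(s,0)|\lesssim L$, it gives
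\begin{equation}
\tau-\sigma=\frac g2\big[I(\tau,T)-I(\sigma,0)\big]+O(g^2L^6T^2)\ge gT^2\big[2c_1-O(gL^6)\big]>\tau ,
\end{equation}
which is impossible. Thus the exact theory generates a mass of order at least $\sqrt g\,T$, and this mass keeps $\delta_T$ small.

By \eqref{slopes}, $\nu_n(s,T)$ has slope at least $\frac12$ for $s\ge\frac12c_1gT^2$. Since $e_n\le\varepsilon_ng$, equations \eqref{heavy} and \eqref{match} show that \eqref{gap} has exactly one root in this range, and that
\begin{equation}\label{root}
|\tau-M_n^2(\sigma)|\lesssim
\begin{cases}e_nT^2,&\sigma\le R,\\ \omega(\sigma),&\sigma\ge R.\end{cases}
\end{equation}
At $\sigma=m^2$ this is the first bound in \eqref{main}. The second follows from \eqref{rem1}, from $g\delta^{n+1}\lesssim e_n$, and from $|\partial_s\Gamma_n|\lesssim g/s\lesssim T^{-2}$.

\subsection{Free energy and pressure}

We have $\partial_\nu f=\frac12G(0)$, and $P\to0$ as $\nu\to\infty$, where the sites decouple. Hence
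\begin{equation}
P=\frac12\int_{m^2}^\infty\Delta(\sigma)\,\frac{d\nu}{d\sigma}\,d\sigma,\qquad\Delta=G_T(0)-G_0(0),
\end{equation}
with $d\nu/d\sigma\le2$. This is to be compared with \eqref{Pn}. For $\sigma\ge R$, both integrands are $O(L\omega)$ by \eqref{heavy} and \eqref{root}, so this region contributes $O(Le_nT^4)$.

For $\sigma\le R$, repeat the derivation of \eqref{match} with the second bound in \eqref{rem2}. Then replace $\tau$ by $M_n^2(\sigma)$, using \eqref{slopes} and \eqref{root}. Since $b$ decreases and $\tau\ge\sigma$,
\begin{equation}
|\Delta-\Delta_n|\lesssim b_T(\sigma)\,e_nT^2,\qquad
|\Delta_n|\lesssim L\omega(R)+\int_0^{2R}b_T\,ds\lesssim L^3T^2 .
\end{equation}
As in \eqref{match}, $\int_{m^2}^R|\partial_\sigma\nu-\partial_\sigma\nu_n|\,d\sigma\lesssim e_nT^2$. Combining these estimates gives $|P-P_n|\lesssim L^3e_nT^4$, which completes the proof of Result~2.

\section{Results and Discussion}\label{res}

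To compare with \cite{SEA}, we write out the lowest orders. Define the bubble, the sunrise and the two-loop vertex integral,
\begin{equation}
\mathcal B=\sum_xC_s(x)^2,\qquad J=\sum_xC_s(x)^3,\qquad Q=\sum_xC_s(x)^2\,(C_s*C_s)(x).
\end{equation}
At two loops, the exact mass and coupling satisfy
\begin{align}
M^2-m^2&=\frac g2\big[I(M^2,T)-I(m^2,0)\big]-\frac{g^2}6\big[J(M^2,T)-J(m^2,0)\big]+O(g^{5/2}L^7T^2),\label{two}\\
g_T&=g-\frac32g^2\mathcal B+g^3\Big(\frac34\mathcal B^2+3Q\Big)+O(g^{5/2}L^7),\label{four}
\end{align}
with $\mathcal B$ and $Q$ evaluated at $(M^2,T)$. Re-expanding \eqref{two} about $M=m$ produces the tadpole, double bubble and sunrise diagrams of \cite{SEA}. The SEA coupling is the value at which the second-order terms cancel the first-order one. Result~1 shows that this zero belongs to the truncation, and that the full self-energy difference has none.

The pressure for $n=1$ corresponds to the two-loop vacuum diagrams. Let $P_{\rm id}(M,T)=\frac12\int_{M^2}^\infty[I(s,T)-I(s,0)]\,ds$ be the pressure of the ideal gas of mass $M$. Then
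\begin{equation}
P_1=P_{\rm id}(M_1,T)+\frac{(M_1^2-m^2)^2}{2g}+\frac12\int_{m^2}^{M_1^2}\big[I(m^2,0)-I(s,0)\big]ds .
\end{equation}
Indeed, both sides vanish at infinite mass, and by \eqref{gap} they have the same derivative in $m^2$. Since $0\le M_1^2-m^2\lesssim gT^2$, the last term is $O(g^2LT^4)$. The exact pressure is therefore
\begin{equation}\label{qp}
P=P_{\rm id}(M_1,T)+\frac{(M_1^2-m^2)^2}{2g}+O(g^2L^9T^4).
\end{equation}
This quasiparticle form is familiar from tadpole resummation \cite{foam}. Here it holds with an error bound for every $m/T$ in \eqref{range}. Unlike the quasiparticle model used in \cite{SEA}, it contains neither a mass coefficient nor an integration constant to be chosen.

At high temperature, $m\le gT$, we eliminate $g$ in favour of the vacuum coupling $g_0=g-\frac32g^2\mathcal B(m^2,0)+O(g^3L^4)$. With $\alpha=g_0/16\pi^2$, the integrals of appendix~\ref{appB} give
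\begin{align}
M^2&=\frac{g_0T^2}{24}\Big[1-\sqrt{6\alpha}+O(gL^6)\Big],\label{hotM}\\
g_T&=g_0\Big[1-\frac32\sqrt{6\alpha}+3\alpha\Big(\ln\frac{4\pi T}{m}-\gamma_{\rm E}+4\Big)+O(g^{3/2}L^7)\Big],\label{hotg}\\
P&=\frac{\pi^2T^4}{90}\Big[1-\frac54\alpha+\frac{5\sqrt6}{3}\alpha^{3/2}+O(g^2L^9)\Big].\label{hotP}
\end{align}
The coefficients are those of conventional resummation, and we do not claim them as new. What is new is that these formulas, and their continuations to any order, are statements about the exact theory. In particular, for two such temperatures,
\begin{equation}
g_{T_2}-g_{T_1}=\frac{3g_0^2}{16\pi^2}\ln\frac{T_2}{T_1}+O(g^{5/2}L^7).
\end{equation}
When $gL^{14}$ is small, doubling the temperature strictly increases the exact coupling. The decreasing coupling obtained from the SEA therefore does not describe the four-point vertex in this regime.

The first bound in \eqref{rem1} controls the whole Euclidean propagator. Within \eqref{range}, the resummed series for that propagator is thus asymptotic to the exact one. This does not conflict with the simulations in \cite{LP,ALP}, which use short time circles and finite couplings, and it says nothing about real-time singularities.

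\section{Conclusion}

A single Callan--Symanzik equation, applied to the thermal and the non-thermal propagator, determines the running mass, the coupling constant and the pressure of $\phi^4$ theory without a further ansatz. The equality of the two self-energies fails at every nonzero temperature, but it is the correct boundary condition at large mass. Integrating from there gives a result at each loop order, and each further loop improves the proven error by a factor of order $\sqrt g\,L$.

The result has limits. The constants $A_n$ and $\varepsilon_n$ have not been evaluated, and the powers of $L$ are not optimal. The mass $M$ is defined at zero momentum, as in \cite{SEA}, and is not a pole mass. The range \eqref{range} excludes an exactly massless vacuum and does not reach $gL\sim1$, where the logarithms themselves must be resummed. Finally, the proof uses ferromagnetic correlation inequalities, so an extension to gauge theories would need a different input.

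\appendix

\section{Free propagator estimates}\label{appA}

\subsection{Weighted norms}

On $\mathbb Z^4$ we have $\rho_s(x)\le16\prod_\mu\cosh(\kappa_sx_\mu)$. Evaluating the propagator at imaginary momentum gives, for $s'>s/25$,
\begin{equation}\label{l1}
\|\rho_sC_{s'}\|_1\le\frac{16}{s'-s/25}.
\end{equation}
The same holds on the ITF lattice, because summing over images does not increase distances. For $s\ge1$ this already gives $\|C_s\|_{(s)}\lesssim1$. For $e^{-2L}\le s\le1$ we show that
\begin{equation}\label{free}
\|C_s\|_{(s)}+\|\nabla_\mu\nabla_{\mu'}(C_s*C_s)\|_{(s)}\lesssim1 .
\end{equation}

Let $p_t$ be the heat kernel on $\mathbb Z^4$, so that $C_s=\int_0^\infty e^{-st}p_t\,dt$ and $C_s*C_s=\int_0^\infty te^{-st}p_t\,dt$. In the Fourier integral for $p_t(x)$, shift each momentum component by $i\theta\,{\rm sgn}\,x_\mu$, where $\theta=2\kappa_s+(1+t)^{-1/2}$. Since $\kappa_s^2\le s/100$, we have $8t(\cosh\theta-1)\le6t\theta^2\le st/2+12$. Therefore
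\begin{equation}
|\nabla^jp_t(x)|\lesssim(1+t)^{-2}\,\theta^j\,e^{st/2-\theta|x|}\qquad(j=0,2).
\end{equation}
Also $t\theta^2e^{-st/2}\lesssim1$. After integration over $t$, both functions in \eqref{free}, multiplied by $\rho_s$, are bounded by a constant times
\begin{equation}
h(x)=(1+|x|)^{-2}e^{-\kappa_s|x|},\qquad\|h\|_1\lesssim\frac1s,\qquad\|h\|_2^2\lesssim L .
\end{equation}
On the ITF lattice we sum $h$ over images, which preserves the $\ell^1$ norm. The images other than the nearest one contribute at most a constant times $T(1+|\vec x|)^{-1}e^{-\kappa_s|\vec x|}$. The squared $\ell^2$ norm of this function is $O(T/\sqrt s)$, and \eqref{free} follows.

\subsection{The integrating factor}

We prove \eqref{kernel}. With $Y=C_r*C_r$ and $s\ge r$,
\begin{equation}
\Pi_{r,s}*F=F+2(s-r)\,C_r*F+(s-r)^2\,Y*F .
\end{equation}
The first term has norm at most $\|F\|_{(s)}$. The second has norm at most $2s\|C_r\|_{(r)}\|\rho_sF\|_1\lesssim\|F\|_{(s)}$. Since $F$ is even and has zero sum,
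\begin{equation}
Y*F=\frac12\sum_{y\ne0}F(y)\,Y_y,\qquad Y_y(x)=Y(x+y)+Y(x-y)-2Y(x).
\end{equation}
If $r|y|^2\ge1$, then $\|Y_y\|_{(r)}\le4\rho_r(y)\|Y\|_{(r)}\lesssim\rho_r(y)/r$. If $r|y|^2<1$, then $Y_y$ is a sum of $|y|^2$ terms $\pm\nabla_\mu\nabla_{\mu'}Y$, each translated by at most $2|y|+2$. In that case \eqref{free} gives $\|Y_y\|_{(r)}\lesssim|y|^2$.

Now $\cosh(\kappa_r|y|)$ is a Chebyshev polynomial in $1+r/200$. As a polynomial in $r$ it has nonnegative coefficients and begins with $1+r|y|^2/200$. In both cases we thus obtain
\begin{equation}
\|Y_y\|_{(r)}\lesssim\frac{\cosh(\kappa_r|y|)-1}{r}\le\frac{\cosh(\kappa_s|y|)-1}{s}\le\frac{\rho_s(y)}{s}.
\end{equation}
Hence $s^2\|Y*F\|_{(r)}\lesssim s\|\rho_sF\|_1\le\|F\|_{(s)}$, as required.

\section{One and two loop integrals}\label{appB}

\subsection{Tadpole and bubble}

The Matsubara sum gives
\begin{equation}
I(s,T)-I(s,0)=\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\,\frac{1}{(e^{\epsilon_p/T}-1)\sinh\epsilon_p},\qquad
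2\cosh\epsilon_p-2=s+\sum_{i=1}^34\sin^2\frac{p_i}{2}.
\end{equation}
For $s\le T^2$ and $|p|\le T$, the integrand is at least a constant times $1/T$. This proves \eqref{tadlow}.

Only momenta of order $T$ or less contribute, so lattice corrections are of relative order $T^2\le g^2$. For $M^2$ of order $gT^2$, the standard high-temperature expansions \cite{Kapusta} therefore apply. We also use $\mathcal B(s,0)=-\ln s/16\pi^2+{\rm const}+O(s\ln s)$ \cite{LW}. The results are
\begin{align}
I(M^2,T)-I(m^2,0)&=\frac{T^2}{12}-\frac{MT}{4\pi}+O(gLT^2),\\
\mathcal B(M^2,T)-\mathcal B(m^2,0)&=\frac{T}{8\pi M}-\frac1{8\pi^2}\Big(\ln\frac{4\pi T}{m}-\gamma_{\rm E}\Big)+O(g).
\end{align}
The first line, inserted in \eqref{match} with $n=1$, gives \eqref{hotM}. Integrating the thermal tadpole gives $P_{\rm id}=\pi^2T^4/90-M^2T^2/24+M^3T/12\pi+O(g^2LT^4)$, and then \eqref{qp} gives \eqref{hotP}.

\subsection{Two-loop vertex}

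Split $C_s$ into its static mode and the rest. The rest has squared $\ell^2$ norm $O(L)$, and terms linear in it vanish in the sum over time. Hence
\begin{equation}
Q=T^2\int d^3x\,\Big(\frac{e^{-Mx}}{4\pi x}\Big)^2\frac{e^{-Mx}}{8\pi M}+O\Big(\frac{LT}{M}\Big)
=\frac23\Big(\frac{T}{8\pi M}\Big)^2+O\Big(\frac{LT}{M}\Big).
\end{equation}
Put $v=g_0T/8\pi M$. Equation \eqref{four} becomes
\begin{equation}
\frac{g_T}{g_0}=1-\frac32v+\frac{11}4v^2+3\alpha\Big(\ln\frac{4\pi T}{m}-\gamma_{\rm E}\Big)+O(g^{3/2}L^7).
\end{equation}
By \eqref{hotM}, $v=\sqrt{6\alpha}+3\alpha+O(g^{3/2}L^6)$, which yields \eqref{hotg}.

\end{document}
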